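\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\hm}{{\mathcal H}}
\newcommand{\sq}{\mathbin{\vcenter{\hbox{\rule{.3ex}{.3ex}}}}}
\newcommand{\infconv}{\mathbin{\Box}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\Gr}{\operatorname{G}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{I}}
\newcommand{\Cc}{\operatorname{Conv}_{\rm coe}(\R^n)}
\newcommand{\Cs}{\operatorname{Conv}_{\rm sc}(\R^n)}
\newcommand{\Cb}{\operatorname{Conv}_{\rm b}(\R^n)}

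\begin{document}

\title[]{Homogeneous decomposition of valuations on convex functions without vertical translation invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A homogeneous decomposition is established for continuous, translation invariant valuations on convex functions, with the degree defined by dilating thin horizontal slices of the epigraph. Vertical translation invariance is replaced by continuous differentiability and, for unbounded functions, a condition at infinity. It is shown that a Lipschitz condition does not suffice and that the condition at infinity cannot be omitted. For rigid motion invariant valuations on bounded convex functions with compact domain, no additional assumption is needed and a complete classification is obtained.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a set of functions on $\R^n$. A functional $Z\colon X\to\R$ is a \emph{valuation} if
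$$Z(u\vee v)+Z(u\wedge v)=Z(u)+Z(v)$$
whenever $u$, $v$, their maximum $u\vee v$ and their minimum $u\wedge v$ belong to $X$. The theory is modeled on that of valuations on convex bodies, which rests on McMullen's decomposition theorem \cite{McMullen} and Hadwiger's classification theorem \cite{Hadwiger}. We prove versions of both for convex functions, assuming invariance only under motions of the variable.

Let $\Cc$ be the space of proper, lower semicontinuous, convex $u\colon\R^n\to\R\cup\{+\infty\}$ with $u(x)\to\infty$ as $|x|\to\infty$, and let $\Cs$ be the subspace where $u(x)/|x|\to\infty$. Both carry the topology of epi-convergence. We call $Z$ \emph{translation invariant} if $Z(u(\cdot-x))=Z(u)$ for $x\in\R^n$, \emph{vertically translation invariant} if $Z(u+c)=Z(u)$ for $c\in\R$, and \emph{epi-translation invariant} if it is both. It is \emph{epi-homogeneous} of degree $j$ if $Z(\lambda\sq u)=\lambda^jZ(u)$ for $\lambda>0$, where $\lambda\sq u(x)=\lambda u(x/\lambda)$.

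Colesanti, Ludwig and Mussnig \cite[Theorem 1]{CLM} proved that a continuous, epi-translation invariant valuation on $\Cs$ is a sum of such valuations that are epi-homogeneous of degrees $0,\dots,n$. They also showed that this fails without vertical translation invariance, and that on $\Cc$ only constants satisfy the hypotheses. Knoerr \cite{Knoerr} extended the theorem to vector-valued valuations and other cones of functions. The most general version known to us is due to Knoerr and Ulivelli \cite{KU2} and allows polynomial dependence on translations of the epigraph. This still excludes the basic functional $\int e^{-u}\d x$. Colesanti, Lombardi and Parapatits \cite{CLP} obtained a decomposition for the dilations $u\mapsto u(\cdot/\lambda)$ on quasi-concave functions. In their setting a valuation is determined by its values on multiples of characteristic functions, so there is no dependence on the gradient.

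We also use the space $\Cb$ of all $u\in\Cc$ for which $\sup u$, the supremum of $u$ over $\dom u=\{u<\infty\}$, is finite. It is dense in $\Cs$ and in $\Cc$. With $B$ the unit ball, it is the union of the compact sets
$$\cB_R=\{u\in\Cc\colon \dom u\subset RB,\ |u|\le R\text{ on }\dom u\},\qquad R\ge1.$$
A functional on $\Cb$ is called \emph{continuous} if it is continuous on every $\cB_R$. Restrictions of continuous functionals on the larger spaces have this property.

\subsection{}
For $s\in\R$, let $u^s$ be equal to $u$ on $\{u\le s\}$ and to $+\infty$ elsewhere. We agree that all valuations vanish on the function $+\infty$. Set
$$\lambda\sq_s u=\lambda\sq u+(1-\lambda)s,$$
which is the dilation of the epigraph with center $(0,s)$. For $u\in\Cb$ and $\lambda,\delta>0$, define
\begin{equation}\label{def}
D_{\lambda,\delta}Z(u)=\frac1\delta\int_\R\big(Z(\lambda\sq_s u^{s+\delta})-Z(\lambda\sq_s u^s)\big)\d s,\qquad
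D_\lambda Z(u)=\lim_{\delta\to0^+}D_{\lambda,\delta}Z(u).
\end{equation}
Thus we cut the epigraph into slices of thickness $\delta$, dilate each slice about its own level, add the contributions and average over the position of the cuts. A continuous valuation $Z$ is \emph{level-homogeneous} of degree $j$ if $D_\lambda Z(u)$ exists and equals $\lambda^jZ(u)$ for all $u\in\Cb$ and $\lambda>0$.

For vertically translation invariant valuations we will see that $D_\lambda Z(u)=Z(\lambda\sq u)$, so the notion reduces to epi-homogeneity. If $\varphi$ is a continuous, translation invariant valuation of degree $j$ on convex bodies and $f\in C_c^\infty(\R)$, then $\int f(t)\varphi(\{u\le t\})\d t$ is level-homogeneous of degree $j$, in agreement with \cite{CLP}. The functional $\int e^{-u}\d x$ is level-homogeneous of degree $n$. So is $\int e^{-u}\eta(\nabla u)\d x$ with $\eta\in C_c(\R^n)$, which is dual to the counterexample in \cite[Section 8]{CLM}.

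We say that $Z$ is \emph{vertically $C^1$} if $Z'(u)=\frac{\mathrm d}{\mathrm dc}\big|_{c=0}Z(u+c)$ exists for all $u$ and is continuous. On $\Cb$ we then call $Z$ \emph{regular}. On $\Cs$ and $\Cc$, regularity means in addition that for each compact set $\cA$ of functions there is an integrable $\gamma\colon[0,\infty)\to\R$ with
\begin{equation}\label{tail}
|Z'(u+r)-Z'(u^s+r)|\le\gamma(s)\qquad\text{for }u\in\cA,\ 0\le r\le s.
\end{equation}
For $\int e^{-u}\d x$ one can take a multiple of $e^{-s/2}$.

\begin{theorem}\label{main}
Let $X$ be $\Cb$, $\Cs$ or $\Cc$. Every continuous, translation invariant and regular valuation $Z\colon X\to\R$ has a unique representation
$$Z=Z_0+\dots+Z_n,$$
where $Z_j\colon X\to\R$ is a continuous, translation invariant valuation that is level-homogeneous of degree $j$.
\end{theorem}

The case $Z'=0$, $X=\Cs$ is \cite[Theorem 1]{CLM}. We prove more: translation invariance may be replaced by polynomiality of degree at most $d$ under translations of the variable, and then the degrees are $0,\dots,n+d$. For real-valued valuations on $\Cs$ that are polynomial also in the vertical direction, the proof refines the decomposition of \cite{KU2} to a double grading.

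On piecewise affine functions the components exist without any regularity.

\begin{theorem}\label{pa}
If $Z\colon\Cb\to\R$ is a continuous, translation invariant valuation and $u$ is piecewise affine, then $D_\lambda Z(u)$ exists for all $\lambda>0$ and is a polynomial in $\lambda$ of degree at most $n$.
\end{theorem}

It is therefore natural to ask whether regularity can be omitted in Theorem \ref{main}. This is true for $n=1$ (Corollary \ref{one}) and false in every other dimension.

\begin{theorem}\label{sharp}
Let $n\ge2$. For each of the following statements there is a continuous, translation invariant valuation $Z$ on $\Cc$ that satisfies it.
\begin{enumerate}
\item[(i)] $|Z(u+c)-Z(u)|=O(|c|)$ as $c\to0$, uniformly on compact sets, but the restriction of $Z$ to $\Cb$ has no decomposition as in Theorem \ref{main}.
\item[(ii)] $Z$ has continuous vertical derivatives of all orders, but its restriction to $\Cs$ has no decomposition as in Theorem \ref{main}.
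\end{enumerate}
\end{theorem}

No other notion of degree that extends epi-homogeneity and is compatible with truncation and limits can avoid this failure (Corollary \ref{nograding}).

\subsection{}
We turn to classification. A continuous function $\zeta$ on $\R\times\R^n$ or on $\R\times[0,\infty)$ is \emph{admissible} if $\zeta(t,y)/|y|\to0$ as $|y|\to\infty$, uniformly for bounded $t$. The next result corresponds to \cite[Theorem 2]{CLM}.

\begin{theorem}\label{top}
A continuous, translation invariant valuation $Z$ on $\Cb$ is level-homogeneous of degree $0$ if and only if $Z(u)=F(\min u)$ with $F\in C(\R)$. For admissible $\zeta\colon\R\times\R^n\to\R$,
$$W_\zeta(u)=\int_{\dom u}\zeta(u(x),\nabla u(x))\d x$$
is a continuous, translation invariant valuation on $\Cb$ that is level-homogeneous of degree $n$. Every valuation with these properties that is vertically $C^1$ has this form.
\end{theorem}

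A valuation is \emph{rigid motion invariant} if it is invariant under translations and rotations of the variable. For $n=1$ we count the reflection as a rotation. For $E$ in the Grassmannian $\Gr(n,j)$, define $\proj_Eu\colon E\to\R\cup\{+\infty\}$ by $\proj_Eu(x)=\min_{z\in E^\perp}u(x+z)$. For admissible $\zeta\colon\R\times[0,\infty)\to\R$ and $1\le j\le n$, set
\begin{equation}\label{kubota}
W_{j,\zeta}(u)=\int_{\Gr(n,j)}\int_{\dom\proj_Eu}\zeta\big(\proj_Eu(x),|\nabla\proj_Eu(x)|\big)\d x\d E,
\end{equation}
where $\mathrm dE$ is the invariant probability measure. Let $\cD$ be the completion of the space of these $\zeta$ with respect to the seminorms
$$\|\zeta\|_R=\sup\Big|\int_0^l\zeta(w(x),w'(x))\d x\Big|,\qquad R\ge1.$$
The supremum is taken over $0<l\le R$ and all continuous, non-decreasing, convex $w\colon[0,l]\to[-R,R]$. The space $\cD$ does not depend on $n$. It is a space of distributions, and not all of its elements are functions (see Section \ref{class}).

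\begin{theorem}\label{hadwiger}
The map $\zeta\mapsto W_{j,\zeta}$ extends continuously to $\cD$, and $W_{j,\zeta}$ is level-homogeneous of degree $j$. A functional $Z\colon\Cb\to\R$ is a continuous and rigid motion invariant valuation if and only if there are $F\in C(\R)$ and $\zeta_1,\dots,\zeta_n\in\cD$ such that
$$Z(u)=F(\min u)+\sum_{j=1}^nW_{j,\zeta_j}(u)$$
for all $u\in\Cb$. Here $F,\zeta_1,\dots,\zeta_n$ are unique. If $Z$ is vertically $C^1$, the $\zeta_j$ are admissible functions.
\end{theorem}

So in the rigid motion invariant case, the decomposition on $\Cb$ needs no regularity.

\begin{corollary}\label{hadwigerX}
Let $X$ be $\Cs$ or $\Cc$. A functional $Z\colon X\to\R$ is a continuous and rigid motion invariant valuation if and only if there are $F\in C(\R)$ and $\zeta_1,\dots,\zeta_n\in\cD$ such that
$$Z(u)=F(\min u)+\lim_{T\to\infty}\sum_{j=1}^nW_{j,\zeta_j}(u^T),$$
uniformly on compact subsets of $X$.
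\end{corollary}

We do not have an explicit criterion on the $\zeta_j$ for this convergence, and we do not decide whether the limit may be taken term by term. Rigid motion invariant valuations were classified on $\Cs$ under the additional assumption of vertical translation invariance in \cite{H1}, and \eqref{kubota} is modeled on the Cauchy--Kubota formulas of \cite{H2}. Without that assumption, there are partial results for monotone valuations \cite{CC} and a classification on quasi-concave functions \cite{CL}.

\subsection{}
By the Legendre transform, the results on $\Cs$ carry over to valuations on finite convex functions that are invariant under addition of linear functions, as in \cite[Section 1.3]{CLM}. By the substitution $f=e^{-u}$, the results on $\Cc$ become results on log-concave functions.

Section \ref{prelim} contains background material. In Section \ref{slices} we study the operators $D_\lambda$ and represent a vertically smooth valuation by a curve of vertically translation invariant ones. Theorems \ref{main} and \ref{pa} are proved in Sections \ref{proof} and \ref{poly}, and the classification theorems in Section \ref{class}. The examples are constructed in Section \ref{examples}.

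\section{Preliminaries}\label{prelim}

We write $\cK^n$ for the space of convex bodies in $\R^n$, $V_n$ for volume and $\kappa_j$ for the volume of the $j$-dimensional unit ball. Further, $\ell_y=\langle\cdot,y\rangle$, and $\ind_K$ is $0$ on $K$ and $+\infty$ elsewhere.

\subsection{}
We use three results on convex bodies.

\begin{theorem}[McMullen \cite{McMullen}; Pukhlikov and Khovanskii \cite{PK}]\label{McM}
Let $\varphi\colon\cK^n\to\R$ be a continuous valuation such that $x\mapsto\varphi(K+x)$ is a polynomial of degree at most $d$ for each $K$. Then $\varphi(\lambda K+\mu L)$ is a polynomial of degree at most $n+d$ in $\lambda,\mu\ge0$.
\end{theorem}

\begin{theorem}[Hadwiger \cite{Hadwiger}]\label{vol}
The continuous, translation invariant valuations of degree $n$ on $\cK^n$ are the multiples of $V_n$.
\end{theorem}

Valuations invariant under rotations about an axis were classified by Knoerr \cite{Zonal}. We need the representation of Brauner, Hofst\"atter and Ortega-Moreno \cite{BHO}, rewritten with the Kubota-type formula of Hug, Mussnig and Ulivelli \cite[Theorem 3.2]{HMU}.

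\begin{theorem}\label{zonal}
Let $n\ge2$ and $1\le j\le n$. If $\varphi\colon\cK^{n+1}\to\R$ is a continuous, translation invariant valuation of degree $j$ that is invariant under rotations fixing the last coordinate axis pointwise, then there is $g\in C([-1,1])$ with
$$\varphi(K)=\int_{\Gr(n,j)}\int g(\nu_{n+1})\d S_j\big(K|(E\times\R),\nu\big)\d E.$$
Here $S_j$ is the surface area measure, in $E\times\R$, of the projection of $K$. Adding a linear function to $g$ does not change the integral.
\end{theorem}

\subsection{}
In $\Cc$ we have $u_k\to u$ if and only if $\{u_k\le t\}\to\{u\le t\}$ for all $t\ne\min u$; see \cite[Section 2.2]{CLM}. In this case $\min u_k\to\min u$, $u_k^s\to u^s$ for $s>\min u$, and $u_k^{s_k}\to u$ if $s_k\to\infty$. By convexity, it also follows that the functions in a compact set have a common minorant $a|x|-b$ with $a>0$. For fixed $u$, the map $s\mapsto u^s$ is continuous on $[\min u,\infty)$.

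Following \cite{KU1}, set $\lfloor K\rfloor(x)=\inf\{t\colon(x,t)\in K\}$ for $K\in\cK^{n+1}$. The conjugate of $\lfloor K\rfloor$ is $h_K(\cdot,-1)$, where $h_K$ is the support function, so $K\mapsto\lfloor K\rfloor$ is continuous. It maps the compact set of bodies in $RB\times[-R,R]$ onto $\cB_R$. Hence $\cB_R$ is compact, and $Z$ is continuous on $\Cb$ if and only if $K\mapsto Z(\lfloor K\rfloor)$ is continuous. If $K\cup L$ is convex, then $\lfloor K\cup L\rfloor=\lfloor K\rfloor\wedge\lfloor L\rfloor$ and $\lfloor K\cap L\rfloor=\lfloor K\rfloor\vee\lfloor L\rfloor$. We call $u$ \emph{piecewise affine} if $u=\lfloor P\rfloor$ for a polytope $P$.

The following lemma adapts the one in \cite[Section 3]{CLM}.

\begin{lemma}\label{null}
A continuous valuation $Z$ on $\Cb$ that vanishes on all functions $\ell_y+c+\ind_P$, with $P$ a polytope, is zero.
\end{lemma}

\begin{proof}
By continuity it suffices to consider piecewise affine $u$. Write $\dom u$ as a union of polytopes $P_i$ on which $u$ is affine. The part $K$ of the epigraph of $u$ at heights at most $\sup u$ is the union of the polytopes $K\cap(P_i\times\R)$. The continuous valuation $Z(\lfloor\cdot\rfloor)$ vanishes on these polytopes and on their intersections. By the inclusion-exclusion principle \cite[Section 6.2]{Schneider}, it vanishes on $K$.
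\end{proof}

\subsection{}
Let $\cV^d$ be the space of continuous valuations $Z$ on $\Cb$ such that $x\mapsto Z(u(\cdot-x))$ is a polynomial of degree at most $d$ for each $u$. It is a Fr\'echet space with the seminorms $\|Z\|_R=\max_{\cB_R}|Z|$. Let $\cV^d_j$ consist of the elements that are level-homogeneous of degree $j$. For $d=0$ we omit the superscript.

Set $\tau_cZ(u)=Z(u+c)$. By compactness of the sets $\cB_R$, the curve $c\mapsto\tau_cZ$ is continuous in $\cV^d$, and it is $C^1$ exactly if $Z$ is vertically $C^1$. We call $Z$ \emph{vertically smooth} if the curve is $C^\infty$. With a standard mollifier $\eta_\varepsilon$, define
$$A_hZ=\frac1h\int_0^h\tau_cZ\d c\quad(h\ne0),\qquad M_\varepsilon Z=\int_\R\eta_\varepsilon(c)\,\tau_cZ\d c.$$
Then $A_hZ$ is vertically $C^1$ with $(A_hZ)'=(\tau_hZ-Z)/h$, and $M_\varepsilon Z$ is vertically smooth. Both converge to $Z$ as $h,\varepsilon\to0$. If $Z$ is vertically $C^1$, their derivatives converge to $Z'$.

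\begin{lemma}\label{integral}
If $t\mapsto Y_t$ is a continuous curve in $\cV^d$ and $T\in\R$, then $u\mapsto\int_{-\infty}^TY_t(u^t)\d t$ belongs to $\cV^d$.
\end{lemma}

\begin{proof}
Truncation commutes with translations of the variable and with $\vee$ and $\wedge$. If $u\wedge v$ is convex and $\{u\le t\}$, $\{v\le t\}$ are non-empty, then these sets intersect. If one of them is empty, the valuation identity for $u^t,v^t$ is trivial. So the integrand is a valuation, and it is polynomial under translations. Continuity follows by dominated convergence.
\end{proof}

Several functionals below are defined by such integrals with an auxiliary $T\ge\sup u$ on which they do not depend. The lemma applies to them, since a single $T$ serves for $\cB_R$ and its translates in $x$.

\section{Dilation of Slices}\label{slices}

\begin{lemma}\label{formula}
If $Z\in\cV^d$ is vertically $C^1$, then $D_\lambda Z$ exists, belongs to $\cV^d$, and
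\begin{equation}\label{D}
D_\lambda Z(u)=Z(\lambda\sq_Tu)+(\lambda-1)\int_{-\infty}^TZ'(\lambda\sq_su^s)\d s
\end{equation}
for $T\ge\sup u$. For every $Z\in\cV^d$ we have $D_{1,\delta}Z=Z$ and
\begin{equation}\label{DA}
D_{\lambda,\delta}Z=D_\lambda A_{(\lambda-1)\delta}Z\qquad\text{for }\lambda\ne1.
\end{equation}
\end{lemma}

\begin{proof}
The integrand in \eqref{def} vanishes for $s\ge T$. Shifting the variable in its first term gives
$$D_{\lambda,\delta}Z(u)=\frac1\delta\int_{T-\delta}^TZ(\lambda\sq_su)\d s+\frac1\delta\int_{-\infty}^T\big(Z(\lambda\sq_{s-\delta}u^s)-Z(\lambda\sq_su^s)\big)\d s.$$
For $\lambda=1$ this is $Z(u)$. Otherwise put $h=(\lambda-1)\delta$. Since $\lambda\sq_{s-\delta}v=\lambda\sq_sv+h$, the expression is the right side of \eqref{D} with $A_hZ$ in place of $Z$. If $Z$ is vertically $C^1$, we let $\delta\to0$ and obtain \eqref{D}. Applying \eqref{D} to $A_hZ$ then gives \eqref{DA}.
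\end{proof}

By \eqref{D}, the operator $D_\lambda A_h$ is continuous on $\cV^d$. From $(u+c)^{s+c}=u^s+c$ and $\lambda\sq_{s+c}(v+c)=\lambda\sq_sv+c$ we see that $D_{\lambda,\delta}$, and hence $D_\lambda$, commutes with $\tau_c$.

\begin{lemma}\label{closed}
The spaces $\cV_j^d$ are closed and invariant under $\tau_c$, $A_h$ and $M_\varepsilon$. Their sum is direct.
\end{lemma}

\begin{proof}
We show that $Z\in\cV_j^d$ if and only if $D_\lambda A_hZ=\lambda^jA_hZ$ for all $h\ne0$ and $\lambda\ne1$, which is a closed condition. It is sufficient by \eqref{DA}.

Conversely, let $Z\in\cV^d_j$, fix $u$ and $\lambda\neq1$, and set $\Phi(c)=c\,D_\lambda A_cZ(u)$ with $\Phi(0)=0$. This function is continuous by \eqref{D}. As $(c+h)A_{c+h}-cA_c=h\tau_cA_h$, we obtain for $h=(\lambda-1)\delta$ that
$$\frac{\Phi(c+h)-\Phi(c)}h=D_{\lambda,\delta}Z(u+c)\longrightarrow\lambda^jZ(u+c)\qquad(\delta\to0^+).$$
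A continuous function with a continuous right (or left) derivative is $C^1$. Hence $\Phi(c)=\lambda^jc\,A_cZ(u)$, as required.

Invariance under $\tau_c$ is clear and, by closedness, implies invariance under $A_h$ and $M_\varepsilon$. Finally, $\sum Z_j=0$ with $Z_j\in\cV_j^d$ gives $\sum\lambda^jZ_j=0$ for all $\lambda>0$, so each $Z_j$ is zero.
\end{proof}

Let $Y=(Y_t)$ be a smooth curve of vertically translation invariant elements of $\cV^d$, with derivative $\dot Y$. Define
\begin{equation}\label{lift}
[Y](u)=Y_T(u)-\int_{-\infty}^T\dot Y_t(u^t)\d t,\qquad T\ge\sup u.
\end{equation}
In the other direction, if $Z\in\cV^d$ is vertically $C^1$, define its \emph{tangent curve} by
\begin{equation}\label{tangent}
Y_t(u)=Z(u+t-T)+\int_{-\infty}^TZ'(u^s+t-s)\d s,\qquad T\ge\sup u.
\end{equation}
Both right sides have derivative zero in $T$, so they define elements of $\cV^d$. Replacing $(u,T)$ by $(u+c,T+c)$ shows that \eqref{tangent} is vertically translation invariant. The tangent curve is continuous, and it is smooth if $Z$ is vertically smooth. The tangent curve of $\tau_cZ$ is $(Y_{t+c})$.

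\begin{proposition}\label{curves}
{\rm(a)} If $Z\in\cV^d$ is vertically smooth with tangent curve $Y$, then $Z=[Y]$.

{\rm(b)} Let $Y$ be a smooth curve of vertically translation invariant elements of $\cV^d$ that are epi-homogeneous of degree $j$. Then $[Y]\in\cV^d_j$.
\end{proposition}

\begin{proof}
(a) Differentiate \eqref{tangent} in $t$ and evaluate at $u^t$, for which we may take $T=t$. This gives
$$\dot Y_t(u^t)=Z'(u^t)+\int_{-\infty}^tZ''(u^s+t-s)\d s.$$
By Fubini's theorem, for $T\ge\sup u$,
$$\int_{-\infty}^T\dot Y_t(u^t)\d t=\int_{-\infty}^TZ'(u^t)\d t+\int_{-\infty}^T\big(Z'(u^s+T-s)-Z'(u^s)\big)\d s=Y_T(u)-Z(u).$$

(b) Let $Z=[Y]$. A substitution in \eqref{lift} shows that $\tau_cZ=[(Y_{t+c})]$, so $Z$ is vertically smooth and $Z'=[\dot Y]$. Fix $u$ and $T\ge\sup u$. Put $G(a,t)=Y_a(\lambda\sq u^t)$, and let $G_1,G_{11}$ be its first two derivatives in $a$. The truncation of $\lambda\sq_su$ at height $(1-\lambda)s+\lambda t$ is $\lambda\sq_su^t$. Hence \eqref{lift} gives
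\begin{align*}
Z(\lambda\sq_Tu)&=G(T,T)-\lambda\int_{-\infty}^TG_1((1-\lambda)T+\lambda t,t)\d t,\\
Z'(\lambda\sq_su^s)&=G_1(s,s)-\lambda\int_{-\infty}^sG_{11}((1-\lambda)s+\lambda t,t)\d t.
\end{align*}
Integrating the second line and using Fubini's theorem, we find
$$(1-\lambda)\int_{-\infty}^TZ'(\lambda\sq_su^s)\d s=\int_{-\infty}^TG_1(t,t)\d t-\lambda\int_{-\infty}^TG_1((1-\lambda)T+\lambda t,t)\d t.$$
So \eqref{D} becomes $D_\lambda Z(u)=G(T,T)-\int_{-\infty}^TG_1(t,t)\d t$. Since $G(a,t)=\lambda^jY_a(u^t)$, this equals $\lambda^jZ(u)$.
\end{proof}

For example, $Y_t(u)=\varphi(\dom u)\int_t^\infty f$ yields $[Y](u)=\int f(t)\varphi(\{u\le t\})\d t$, the valuation mentioned in the introduction.

\section{Proof of Theorem \ref{main}}\label{proof}

We treat arbitrary $d\ge0$ and set $N=n+d$. Fix distinct $\lambda_0,\dots,\lambda_N\in[\frac12,1]$. There are numbers $\alpha_{ji}$ such that every polynomial $p$ of degree at most $N$ has $j$-th coefficient $\sum_i\alpha_{ji}p(\lambda_i)$. Uniqueness follows from Lemma \ref{closed} and the density of $\Cb$ in $X$. Existence is proved in four steps.

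\medskip\noindent\emph{i) Vertically translation invariant valuations.}
This is the argument of \cite{CLM}. Let $Y\in\cV^d$ be vertically translation invariant and set
\begin{equation}\label{comp}
Y_j(u)=\sum_{i=0}^N\alpha_{ji}Y(\lambda_i\sq u).
\end{equation}
Theorem \ref{McM} applies to $K\mapsto Y(\ell_y+\ind_K)$, and $\lambda\sq(\ell_y+\ind_K)=\ell_y+\ind_{\lambda K}$. Thus $Y(\lambda\sq u)=\sum_j\lambda^jY_j(u)$ for $u=\ell_y+c+\ind_K$, and by Lemma \ref{null} for all $u$. Comparing coefficients shows that $Y_j$ is epi-homogeneous of degree $j$.

\medskip\noindent\emph{ii) Vertically smooth valuations.}
Let $Z\in\cV^d$ be vertically smooth with tangent curve $(Y_t)$. By \eqref{comp}, the components $Y_{t,j}$ of $Y_t$ form smooth curves. By Proposition \ref{curves}, the valuations $Z_j=[(Y_{t,j})]$ lie in $\cV_j^d$ and have sum $Z$. In particular $D_\lambda Z=\sum_j\lambda^jZ_j$, so
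\begin{equation}\label{Zj}
Z_j=\sum_{i=0}^N\alpha_{ji}D_{\lambda_i}Z.
\end{equation}

\medskip\noindent\emph{iii) The case $X=\Cb$.}
Let $Z\in\cV^d$ be vertically $C^1$ and define $Z_j$ by \eqref{Zj}. By \eqref{D}, $(M_\varepsilon Z)_j\to Z_j$ in $\cV^d$ as $\varepsilon\to0$. Hence $Z=\sum_jZ_j$, and $Z_j\in\cV_j^d$ by Lemma \ref{closed}.

\medskip\noindent\emph{iv) The cases $X=\Cs$ and $X=\Cc$.}
Let $\lambda\in[\frac12,1]$. The derivative of $s\mapsto Z(\lambda\sq_su)$ is $(1-\lambda)Z'(\lambda\sq_su)$. So for $u\in\Cb$ and $a\le\min u$, we can rewrite \eqref{D} as
\begin{equation}\label{ext}
D_\lambda Z(u)=Z(\lambda\sq_au)+(1-\lambda)\int_a^\infty\big(Z'(\lambda\sq_su)-Z'(\lambda\sq_su^s)\big)\d s.
\end{equation}
Now let $u\in X$. With $v=\lambda\sq u$ and $r=(1-\lambda)s$, the integrand is $Z'(v+r)-Z'(v^{\lambda s}+r)$, and $0\le r\le\lambda s$ for $s\ge0$. By \eqref{tail}, it has an integrable majorant when $u$ ranges over a compact set. Hence the right side of \eqref{ext} is defined on $X$, and it is independent of $a\le\min u$. As in Lemma \ref{integral}, it is a continuous valuation, polynomial of degree at most $d$ under translations. By \eqref{Zj}, each $Z_j$ extends to such a valuation on $X$. The identity $Z=\sum_jZ_j$ persists by density. This proves the theorem.

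\medskip
Since $A_hZ$ is always vertically $C^1$, we obtain the following from \eqref{Zj}.

\begin{corollary}\label{average}
For every $Z\in\cV$ and $h\ne0$, the valuation $A_hZ$ has components $(A_hZ)_j\in\cV_j$, which depend continuously on $Z$. In particular, $\cV_0\oplus\dots\oplus\cV_n$ is dense in $\cV$.
\end{corollary}

To recover the result of \cite{KU2}, let $Z$ be polynomial of degree at most $d$ under all translations of the epigraph. By \eqref{tangent}, $Y_t=\sum_{i\le d}t^iY^{(i)}$ with $Y^{(i)}\in\cV^{d-i}$. So $Z$ is the sum of the valuations $[(t^iY^{(i)}_j)]$ with $i+j\le n+d$. Each of them is level-homogeneous of degree $j$ and, by a substitution in \eqref{lift}, epi-homogeneous of degree $i+j$. Thus $Z(\lambda\sq u)$ is a polynomial of degree at most $n+d$ in $\lambda$. For valuations on $\Cs$, this extends to all $u$ by density.

\section{Polynomiality on Piecewise Affine Functions}\label{poly}

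We prove Theorem \ref{pa}. For $\min v\le s\le t$, the valuation property applied to $v^s$ and $v^t\vee s$ gives
\begin{equation}\label{slab}
Z(v^t)-Z(v^s)=Z(v^t\vee s)-Z(s+\ind_{\{v\le s\}}).
\end{equation}
So this difference depends only on the sublevel sets of $v$ at heights in $[s,t]$.

Let $u$ be piecewise affine, $m=\min u$ and $K_t=\{u\le t\}$. The heights of the vertices of the epigraph divide $[m,\sup u]$ into finitely many intervals $[a,b]$, on each of which
\begin{equation}\label{cayley}
K_t=\tfrac{b-t}{b-a}K_a+\tfrac{t-a}{b-a}K_b.
\end{equation}

First let $\lambda>1$. In \eqref{def}, the range $s<m$ contributes $Z(\lambda\sq_mu^m)$ in the limit. For $s\ge m$ the integrand tends to zero uniformly, so the intervals $[b-\lambda\delta,b]$ are negligible. If $a\le s\le b-\lambda\delta$ and $s\le t\le s+\lambda\delta$, then \eqref{cayley} gives
$$\{\lambda\sq_su\le t\}=\lambda K_{s+(t-s)/\lambda}=K_t+(\lambda-1)K_s.$$
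These are the sublevel sets of the inf-convolution $u\infconv\ind_{(\lambda-1)K_s}$. By \eqref{slab}, the integrand therefore equals
$$\psi(s+\lambda\delta,s)-\psi(s,s),\qquad\text{where }\ \psi(t,s)=Z(u^t\infconv\ind_{(\lambda-1)K_s}).$$
The map $L\mapsto Z(u^t\infconv\ind_L)$ is a continuous, translation invariant valuation on $\cK^n$. By Theorem \ref{McM} and \eqref{cayley}, $\psi(t,s)=\sum_{i\le n}g_i(t)s^i$ on $[a,b]^2$, and the $g_i$ are continuous by interpolation. For continuous $g$ and a polynomial $p$, a shift of the variable shows that
$$\frac1{\lambda\delta}\int_a^{b-\lambda\delta}\big(g(s+\lambda\delta)-g(s)\big)p(s)\d s\longrightarrow g(b)p(b)-g(a)p(a)-\int_a^bgp'\d s.$$
Hence $D_\lambda Z(u)$ exists for $\lambda>1$.

By \eqref{DA} and Corollary \ref{average}, for $\lambda\ne1$,
$$D_{\lambda,\delta}Z(u)=\sum_{j=0}^n\lambda^j(A_hZ)_j(u),\qquad h=(\lambda-1)\delta.$$
Using $n+1$ values $\lambda>1$, we see that $(A_hZ)_j(u)$ converges as $h\to0^+$, for every $Z\in\cV$. If $h_k\to0^+$, the functionals $Z\mapsto(A_{h_k}Z)_j(u)$ are equicontinuous by the Banach--Steinhaus theorem. Since $A_{-h}=A_h\tau_{-h}$ and $\tau_{-h}Z\to Z$, the limit for $h\to0^-$ exists and is the same. This proves Theorem \ref{pa} for all $\lambda>0$.

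\section{Classification Theorems}\label{class}

\begin{lemma}\label{W}
For admissible densities, $W_\zeta\in\cV_n$ and $W_{j,\zeta}\in\cV_j$.
\end{lemma}

\begin{proof}
For unit vectors $\nu=(y,-1)/\sqrt{1+|y|^2}$, set $g(t,\nu)=\zeta(t,y)/\sqrt{1+|y|^2}$, and set $g(t,\nu)=0$ if $\nu_{n+1}\ge0$. Admissibility means that $g$ is continuous. By the area formula, $W_\zeta(\lfloor K\rfloor)$ is the integral of $g$ with respect to the support measure of order $n$ of $K\in\cK^{n+1}$. This is surface area, viewed as a measure on pairs of a boundary point $(x,t)$ and an outer normal $\nu$. It is a weakly continuous valuation \cite[Section 4.2]{Schneider}. Hence $W_\zeta\in\cV$ and $\|W_\zeta\|_R\le c_R\max_{|t|\le R}|g|$.

We have $M_\varepsilon W_\zeta=W_{\zeta_\varepsilon}$, where $\zeta_\varepsilon$ is the mollification of $\zeta$ in $t$. The valuations $Y_t(u)=\int_{\dom u}\zeta_\varepsilon(t,\nabla u)\d x$ are epi-translation invariant and epi-homogeneous of degree $n$, and they form a smooth curve. By Fubini's theorem,
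\begin{equation}\label{fubini}
[Y](u)=\int_{\dom u}\Big(\zeta_\varepsilon(T,\nabla u)-\int_{u(x)}^T\partial_t\zeta_\varepsilon(t,\nabla u)\d t\Big)\d x=W_{\zeta_\varepsilon}(u).
\end{equation}
Proposition \ref{curves} and Lemma \ref{closed} give $W_\zeta\in\cV_n$.

The sublevel sets of $\proj_Eu$ are the projections of those of $u$. Hence $\proj_E$ is continuous and commutes with truncation and epi-multiplication. It also commutes with $\vee$ and $\wedge$ for pairs whose minimum is convex. So the same argument, applied in $E$ and integrated over $\Gr(n,j)$, gives $W_{j,\zeta}\in\cV_j$ and the analog of \eqref{fubini}.
\end{proof}

\begin{proposition}\label{extreme}
Let $Z\in\cV$ be vertically $C^1$ with tangent curve $Y$. Then $Z_0(u)=Z(\min u+\ind_{\{0\}})$. Moreover, $Z_n=W_\zeta$ with the admissible function
\begin{equation}\label{density}
\zeta(t,y)=\lim_{\lambda\to\infty}\lambda^{-n}Y_t(\ell_y+\ind_{\lambda Q}),
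\end{equation}
where $Q$ is any convex body of volume one.
\end{proposition}

\begin{proof}
Set $F(t)=Z(t+\ind_{\{0\}})$. As $\lambda\sq u\to\ind_{\{0\}}$ for $\lambda\to0$, we have $Y_{t,0}(u)=Y_t(\ind_{\{0\}})=F(t)$. For vertically smooth $Z$ this gives $Z_0(u)=F(T)-\int_{\min u}^TF'=F(\min u)$. The general case follows by mollification.

The limit in \eqref{density} is $Y_{t,n}(\ell_y+\ind_Q)$, so $\zeta$ is continuous. By Theorem \ref{vol}, $Y_{t,n}(\ell_y+\ind_K)=\zeta(t,y)V_n(K)$ for all $K$. Let $t_k\to t$ and $|y_k|\to\infty$. Let $Q_k$ be a rectangular box with the edge $[0,y_k/|y_k|^2]$ and with edges of length one in the other directions. Along a subsequence, $Q_k$ converges to an $(n-1)$-dimensional cube $Q_\infty$, and $\ell_{y_k}+\ind_{Q_k}\to\ind_{Q_\infty}$ within some $\cB_R$. Thus
$$\zeta(t_k,y_k)/|y_k|=Y_{t_k,n}(\ell_{y_k}+\ind_{Q_k})\to Y_{t,n}(\ind_{Q_\infty})=0,$$
and $\zeta$ is admissible. By Lemmas \ref{null} and \ref{W}, $Y_{t,n}(u)=\int_{\dom u}\zeta(t,\nabla u)\d x$. The tangent curve of $M_\varepsilon Z$ is the mollification of $Y$, so \eqref{fubini} gives $(M_\varepsilon Z)_n=M_\varepsilon W_\zeta$. Let $\varepsilon\to0$.
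\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
The statements on degree $n$ follow from Lemma \ref{W} and Proposition \ref{extreme}. If $Z\in\cV_0$, apply Proposition \ref{extreme} to $M_\varepsilon Z\in\cV_0$ and let $\varepsilon\to0$. Conversely, for smooth $F$ we have $F(\min u)=[Y](u)$ with $Y_t\equiv F(t)$. This valuation lies in $\cV_0$, and the same follows for continuous $F$ since $\cV_0$ is closed.
\end{proof}

\begin{corollary}\label{one}
For $n=1$, Theorem \ref{main} holds without regularity.
\end{corollary}

\begin{proof}
The valuation $Z_0(u)=Z(\min u+\ind_{\{0\}})$ is continuous on $X$ and has degree $0$. On bounded functions, $Z-Z_0=\lim_{\varepsilon\to0}(M_\varepsilon Z)_1$, which lies in $\cV_1$.
\end{proof}

We now consider rigid motion invariant valuations. The evaluation on cones in the next proof follows \cite{Zonal,BHO}.

\begin{lemma}\label{smoothH}
If $Z\in\cV$ is rigid motion invariant and vertically $C^1$, then $Z_j=W_{j,\zeta_j}$ with admissible $\zeta_j$ for $1\le j\le n$.
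\end{lemma}

\begin{proof}
The valuations $Y_{t,j}$ are rigid motion invariant. For $n=1$ the claim follows from Proposition \ref{extreme}, as \eqref{density} is even in $y$. For $n\ge2$, apply Theorem \ref{zonal} to $\varphi=Y_{t,j}(\lfloor\cdot\rfloor)$. Let $C$ be the cone with base $B\times\{0\}$ and apex $(0,a)$, where $a\ge0$. Then
$$\varphi(C)=\kappa_j\big(g(-1)+g(s)/s\big),\qquad s=(1+a^2)^{-1/2}.$$
Since $\lfloor C\rfloor=\ind_B$ for every $a$, the function $g$ is linear on $[0,1]$. We may therefore assume that it vanishes there. The area formula now gives
$$Y_{t,j}(u)=\int_{\Gr(n,j)}\int_{\dom\proj_Eu}\zeta_j(t,|\nabla\proj_Eu|)\d x\d E$$
with $\zeta_j(t,r)=\sqrt{1+r^2}\,g(-1/\sqrt{1+r^2})$.

As $\kappa_j\zeta_j(t,r)=Y_{t,j}(r|\cdot|+\ind_B)$, the function $\zeta_j$ is jointly continuous. Let $v_r(x)=r(|x|-1)_+$, with domain $(1+1/r)B$. Then $v_r\to\ind_B$ in $\cB_2$ as $r\to\infty$, and therefore
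$$\kappa_j\big((1+1/r)^j-1\big)\zeta_j(t,r)=Y_{t,j}(v_r)-Y_{t,j}(\ind_B)\to0,$$
uniformly for bounded $t$. So $\zeta_j$ is admissible. By the analog of \eqref{fubini}, $(M_\varepsilon Z)_j=M_\varepsilon W_{j,\zeta_j}$. Let $\varepsilon\to0$.
\end{proof}

Formula \eqref{D} costs one vertical derivative. The following estimate shows that there is no such loss under rotation invariance.

\begin{lemma}\label{flow}
There is $c=c(j,R)$ with $\|W_{j,\zeta}\|_R\le c\,\|\zeta\|_{R+1}$ for all admissible $\zeta$.
\end{lemma}

\begin{proof}
It suffices to bound the inner integral in \eqref{kubota}, so let $j=n$. Put $T=R+1$. Each $u\in\cB_R$ is the limit of smooth, coercive functions $\phi_k$ with positive definite Hessian. Then $\phi_k^T\to u$, and $\phi_k^T\in\cB_{R+1}$ for large $k$. By Lemma \ref{W}, it is enough to estimate $\int_{\{\phi\le T\}}\zeta(\phi,|\nabla\phi|)\d x$ for one such function $\phi$.

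Fix $a\in(\min\phi,T)$, and let $\Sigma=\{\phi=T\}$ and $\nu=\nabla\phi/|\nabla\phi|$. The flow of $\nu/|\nabla\phi|$ maps $\Sigma$ diffeomorphically onto $\{\phi=t\}$ for $a\le t\le T$. Its Jacobian $J(t,z)$ satisfies
$$\partial_tJ=J\,\frac{\operatorname{div}\nu}{|\nabla\phi|}\ge0,\qquad J(T,z)=1,$$
since the sublevel sets are convex. Parametrize the flow line ending at $z\in\Sigma$ by arc length $\sigma\in[0,l]$, starting at level $a$, and let $w(\sigma)$ be the value of $\phi$ along it. Then $w'=|\nabla\phi|$ and $w''=\langle\mathrm D^2\phi\,\nu,\nu\rangle>0$. So $w$ is increasing and convex. By the coarea formula,
$$\int_{\{a\le\phi\le T\}}\zeta(\phi,|\nabla\phi|)\d x=\int_\Sigma\int_0^l\zeta(w,w')\,J\d\sigma\d\hm^{n-1}(z).$$

Cutting an interval $I\subset[0,l]$ into pieces of length at most one gives $|\int_I\zeta(w,w')\d\sigma|\le(1+|I|)\|\zeta\|_{R+1}$. Since $J$ is monotone, each set $\{\sigma\colon J>\theta\}$ is an interval. Integrating over $\theta\in(0,1)$, we obtain
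$$\Big|\int_0^l\zeta(w,w')\,J\d\sigma\Big|\le\Big(1+\int_0^lJ\d\sigma\Big)\|\zeta\|_{R+1}.$$
Integration over $\Sigma$ yields the bound $\big(\hm^{n-1}(\Sigma)+V_n(\{\phi\le T\})\big)\|\zeta\|_{R+1}$. The factor is bounded because $\{\phi\le T\}\subset(R+1)B$. Finally, let $a\to\min\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hadwiger}]
For $F\in C(\R)$ and admissible $\zeta_1,\dots,\zeta_n$, let $\Psi(F,\zeta_1,\dots,\zeta_n)$ be the valuation in the statement. We give $C(\R)$ the topology of locally uniform convergence. By Lemma \ref{flow}, $\Psi$ is continuous. We show that it has a continuous inverse on its image.

Let $Z=\Psi(F,\zeta_1,\dots,\zeta_k,0,\dots,0)$. Then $F(t)=Z(t+\ind_{\{0\}})$. Let $w\colon[0,l]\to[-R,R]$ be as in the definition of $\|\cdot\|_R$. For $0\le\rho\le1$, define $u_\rho(x)=w((|x|-\rho)_+)$, with domain $(\rho+l)B$. Then $u_\rho\in\cB_{R+1}$, and polar coordinates give
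$$Z(u_\rho)-Z(w(0)+\ind_{\rho B})=\sum_{j=1}^kj\kappa_j\int_0^l\zeta_j(w,w')\,(x+\rho)^{j-1}\d x.$$
This polynomial in $\rho$ is bounded by $2\|Z\|_{R+1}$ on $[0,1]$, and its coefficient of $\rho^{k-1}$ is $k\kappa_k\int_0^l\zeta_k(w,w')\d x$. Hence $\|\zeta_k\|_R\le c\|Z\|_{R+1}$. By Lemma \ref{flow}, $\|Z-W_{k,\zeta_k}\|_R\le c\|Z\|_{R+2}$. Starting from $k=n$ and descending, we obtain
$$\|\zeta_j\|_R\le c(n,R)\,\|\Psi(F,\zeta_1,\dots,\zeta_n)\|_{R+2n},\qquad 1\le j\le n.$$

So $\Psi$ extends to an isomorphism of $C(\R)\times\cD^n$ onto the closure of its image in $\cV$. By Proposition \ref{extreme} and Lemma \ref{smoothH}, the image contains $M_\varepsilon Z$ for every rigid motion invariant $Z\in\cV$. The closure is therefore the space of all rigid motion invariant elements of $\cV$. Lemmas \ref{closed} and \ref{W} give $W_{j,\zeta}\in\cV_j$ for $\zeta\in\cD$. The last assertion is Lemma \ref{smoothH}.
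\end{proof}

\begin{proof}[Proof of Corollary \ref{hadwigerX}]
If $u_k\to u$ and $T_k\to\infty$, then $u_k^{T_k}\to u$. So for continuous $Z$ we have $Z(u^T)\to Z(u)$ uniformly on compact sets, and Theorem \ref{hadwiger} gives the representation. Conversely, $u\mapsto W_{j,\zeta_j}(u^T)$ is a rigid motion invariant valuation on $X$ that is continuous on $\{\min u<T\}$. Uniform convergence on compact sets gives the claim.
\end{proof}

We add a description of $\cD$. Testing with affine $w$ shows that, for a Cauchy sequence $\zeta_k$ with limit $\zeta\in\cD$, the primitives $\int_0^t\zeta_k(s,r)\d s$ converge locally uniformly on $\R\times(0,\infty)$ to a function $G$. If $G=0$, then in dimension one $W_{1,\zeta}$ vanishes on non-constant affine functions on intervals. By continuity and Lemma \ref{null} it vanishes identically, and so $\zeta=0$. Hence $\zeta$ may be identified with the distribution $\partial_tG$.

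For $\chi\in C_c^1((0,\infty))$ and $f\in C^1(\R)$, integration by parts and the monotonicity of $w'$ give
$$\Big|\int_0^lf'(w)\chi(w')\d x\Big|=\Big|\int_0^l\frac{\chi(w')}{w'}\d(f\circ w)\Big|\le c_\chi\max_{[-R,R]}|f|.$$
Thus $f'(t)\chi(r)$ belongs to $\cD$ for every continuous $f$, and the completion in Theorem \ref{hadwiger} is necessary.

\section{Valuations without Regularity}\label{examples}

Let $n\ge2$. Our examples are built from Hessian valuations. For a bounded Borel set $\beta\subset\R^n\times\R^n$, the volume of
$$\{x+sy\colon(x,y)\in\beta,\ y\in\partial u(x)\}$$
is a polynomial in $s>0$ whose coefficients are non-negative measures in $\beta$ \cite[Theorem 7.1]{Hessian}. Let $\Theta(u,\beta)$ be the coefficient of $s$. For $\zeta\in C_c^\infty(\R\times\R^n)$, set
$$H_\zeta(u)=\int\zeta(u(x),y)\d\Theta(u,(x,y)).$$
For smooth $u$ this is $\int\zeta(u,\nabla u)\Delta u\d x$. By \cite[Theorem 1.1]{Hessian}, such an integral is a continuous valuation if the integrand is a continuous function of $(u(x),x,y)$ with compact support in $(x,y)$. On a compact subset of $\Cc$, sublevel sets are uniformly bounded, so a cut-off in $x$ can be inserted without changing the value. Hence $H_\zeta$ is a continuous, translation invariant valuation on $\Cc$, and $H_\zeta'=H_{\partial_t\zeta}$.

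If $\zeta$ is supported in $\{t\le T,\ |y|\le r\}$ and $\{u\le T\}\subset\rho B$, then taking $s=\rho/r$ in the definition of $\Theta$ gives
\begin{equation}\label{bound}
|H_\zeta(u)|\le2^n\kappa_n\,\rho^{n-1}r\max|\zeta|.
\end{equation}

\begin{lemma}\label{hessian}
We have $(H_\zeta)_n=W_\xi$, where
$$\xi(t,y)=|y|^2\int_1^\infty\partial_t\zeta(t,\sigma y)\d\sigma\qquad\text{for }y\ne0.$$
\end{lemma}

\begin{proof}
For an $n$-dimensional polytope $P$ with facets $F$ and outer unit normals $\nu_F$, the definition of $\Theta$ gives
$$H_\zeta(\ell_y+c+\ind_P)=\sum_F\int_F\int_0^\infty\zeta(\ell_y(x)+c,y+\sigma\nu_F)\d\sigma\d\hm^{n-1}(x).$$
Let $Q$ be a unit cube with the edge $[0,\nu]$, where $\nu=y/|y|$. We evaluate \eqref{tangent} at $u=\ell_y+\ind_{\lambda Q}$ with $T=\lambda|y|$. The first term is $O(\lambda^{n-1})$. For $0<s\le T$, the domain of $u^s+t-s$ is a box. On its facet with normal $\nu$ the function equals $t$, so this facet contributes
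$$\lambda^{n-1}\int_0^\infty\partial_t\zeta(t,y+\sigma\nu)\d\sigma$$
to the integrand. Since $\zeta$ has compact support, the opposite facet contributes $O(\lambda^{n-1})$ for $s$ in a bounded interval and zero otherwise. For the same reason, the remaining facets contribute $O(\lambda^{n-2})$, uniformly in $s$. Integrating over $0<s\le\lambda|y|$ and using \eqref{density} gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We use one construction with two choices of parameters:
$$\text{(i)}\quad L_k=r_k=1,\ \ \varepsilon_k=2^{-k};\qquad\qquad\text{(ii)}\quad L_k=2^k,\ \ r_k=k,\ \ \varepsilon_k=1.$$

\medskip\noindent\emph{The test functions.}
Let $e=(1,\dots,1)/\sqrt n$, $Q_k=[0,L_k]^n$ and $\theta_k=1/(knL_k^2)$. For a finite set $\Lambda_k\subset Q_k$, put
$$u_k=r_k\ell_e+\theta_k\max_{z\in\Lambda_k}\big(\ell_z-\tfrac12|z|^2\big)+\ind_{Q_k}.$$
On the Voronoi cell $P_{k,z}\subset Q_k$ of $z$, this function is affine with gradient $y_{k,z}=r_ke+\theta_kz\neq0$. We have $|y_{k,z}-r_ke|\le1/k$, and $|u_k-r_k\ell_e|\le1/k$ on $Q_k$. In case (i), $u_k$ converges to $u_\infty=\ell_e+\ind_{[0,1]^n}$ within some $\cB_R$. In case (ii), it converges to $u_\infty=\ind_{\{0\}}$ in $\Cs$, because $\ell_e(x)\ge|x|/\sqrt n$ on $Q_k$.

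Choose $\Lambda_k$ so dense that $|u_k-u_k(z)|\le\varepsilon_k$ on $P_{k,z}$. Since $n\ge2$, we can choose the points successively so that the directions $y_{k,z}/|y_{k,z}|$, over all $k$ and $z$, are distinct and different from $e$. These directions accumulate only at $e$. Hence there are smooth functions $g_{k,z}$ from the unit sphere to $[0,1]$, with pairwise disjoint supports not containing $e$, such that $g_{k,z}(y_{k,z}/|y_{k,z}|)=1$.

\medskip\noindent\emph{The valuation.}
Take $f\in C_c^\infty((-2,2))$ with $f(t)=t$ on $[-1,1]$, and a non-negative $\chi\in C_c^\infty((\frac12,2))$ with $\chi(1)>0$. Define
$$\zeta_k(t,y)=\frac{\varepsilon_k}{L_k^nr_k^2}\,\chi\Big(\frac{|y|}{r_k}\Big)\sum_{z\in\Lambda_k}f\Big(\frac{t-u_k(z)}{\varepsilon_k}\Big)\,g_{k,z}\Big(\frac y{|y|}\Big),\qquad Z=\sum_{k=1}^\infty H_{\zeta_k}.$$
The support of $\zeta_k$ lies in $\{t\le\sqrt nL_kr_k+3,\ |y|\le2r_k\}$. On a compact set $\cA\subset\Cc$, we can apply \eqref{bound} with $\rho=O(L_kr_k)$. So the $m$-th vertical derivative of $H_{\zeta_k}$ is bounded on $\cA$ by
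$$c(\cA,m)\,\varepsilon_k^{1-m}\,r_k^{n-2}/L_k.$$
For $m=0$ this is summable in both cases, so $Z$ is a continuous, translation invariant valuation. In case (ii) it is summable for all $m$, so $Z$ has continuous vertical derivatives of all orders. In case (i) the $\zeta_k$ have disjoint supports in a fixed compact set, and the $\partial_t\zeta_k$ are uniformly bounded. By \eqref{bound}, the first vertical derivatives of the partial sums are uniformly bounded on compact sets. This gives the Lipschitz estimate.

\medskip\noindent\emph{Failure of the decomposition.}
Suppose that $Z=Z_0+\dots+Z_n$ on $\Cb$ with $Z_j\in\cV_j$. Let $\xi_l$ correspond to $\zeta_l$ as in Lemma \ref{hessian}. By Lemma \ref{closed} and Corollary \ref{average},
$$A_hZ_n=(A_hZ)_n=\sum_{l=1}^\infty A_hW_{\xi_l}.$$
By the choice of the $g_{l,z}$, only the term $l=k$ can be non-zero at $u_k$. At $u_\infty$ every term vanishes. Letting $h\to0$, we get $Z_n(u_\infty)=0$ and $Z_n(u_k)=W_{\xi_k}(u_k)$. Since $f'=1$ on $[-1,1]$,
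$$Z_n(u_k)=\sum_{z\in\Lambda_k}\frac{V_n(P_{k,z})}{L_k^n}\,\frac{|y_{k,z}|^2}{r_k^2}\int_1^\infty\chi\Big(\frac{\sigma|y_{k,z}|}{r_k}\Big)\d\sigma\longrightarrow\int_1^\infty\chi(\sigma)\d\sigma>0.$$
In case (i) this contradicts the continuity of $Z_n$ on $\Cb$. In case (ii) it shows that $Z_n$ has no continuous extension to $\Cs$.
\end{proof}

Finally, we show that the obstruction does not come from our definition of degree. Call a subspace of $\cV$ \emph{stable under truncation} if, together with $Z$, it contains $u\mapsto\int_a^bZ(u^t)\d t$ for all $a<b$.

\begin{corollary}\label{nograding}
For $n\ge2$, there is no decomposition $\cV=\cW_0\oplus\dots\oplus\cW_n$ into closed subspaces, stable under truncation, such that $\cW_j$ contains the epi-translation invariant elements that are epi-homogeneous of degree $j$.
\end{corollary}

\begin{proof}
Suppose there is one. By Section \ref{proof}, a vertically smooth $Z\in\cV_j$ equals $[Y]$ for a curve $Y$ of degree $j$. On $\cB_R$ we have $Z(u)=Y_R(u)-\int_{-R}^R\dot Y_t(u^t)\d t$. Replacing $\dot Y$ by step functions approximates $Z$ in $\|\cdot\|_R$ by elements of $\cW_j$. Hence $Z\in\cW_j$, and mollification gives $\cV_j\subset\cW_j$.

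The projection onto $\cW_j$ is continuous by the closed graph theorem. It maps the dense subspace $\cV_0\oplus\dots\oplus\cV_n$ into the closed space $\cV_j$. So $\cW_j=\cV_j$ for all $j$, contrary to Theorem \ref{sharp}(i).
\end{proof}

\end{document}
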